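\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{question}[mydef]{Question}
\newtheorem{hypothesis}[mydef]{Hypothesis}
\newtheorem{defin}[mydef]{Definition}
\newtheorem{remark}[mydef]{Remark}
\newtheorem{notation}[mydef]{Notation}
\newtheorem{fact}[mydef]{Fact}

\newcommand{\K}{\mathfrak{K}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\oS}{\mathscr{S}}
\newcommand{\tp}{\mathbf{ortp}}
\newcommand{\Ii}{\mathbb{I}}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\PC}{\operatorname{PC}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\ba}{\bar{a}}
\newcommand{\baire}{\omega^\omega}

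\title{Abstract elementary classes with few models are stable in $\aleph_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assume $2^{\aleph_0} < 2^{\aleph_1}$. We prove that a $\PC_{\aleph_0}$-representable abstract elementary class which is categorical in $\aleph_0$ and has at least one but fewer than $2^{\aleph_1}$ models in $\aleph_1$ is stable in $\aleph_0$. This extends Keisler's theorem on $\Ll_{\omega_1,\omega}$ to orbital types and settles a problem raised by Shelah and Vasey, following Baldwin, Larson, and Shelah. The main step is carried out in ZFC and deals with classes that have amalgamation and uncountably many, but not perfectly many, orbital types. We show that every type in such a class has a finite base, and we use this to build $2^{\aleph_1}$ models. No locality of types is assumed.
\end{abstract}

\maketitle

\section{Introduction}

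\subsection{Motivation}

The classification theory of $\Ll_{\omega_1,\omega}$ begins with the fact that few models imply stability. If $2^{\aleph_0} < 2^{\aleph_1}$, a complete sentence with at least one but fewer than $2^{\aleph_1}$ models in $\aleph_1$ is $\aleph_0$-stable. This comes from a theorem of Keisler \cite{kei70} on the number of types, together with work of Shelah (see \cite{baldwinbook} for an exposition and \cite{blash} for recent work on the set-theoretic hypothesis).

Shelah introduced abstract elementary classes (AECs) in order to extend this theory beyond any particular logic \cite[Chapter I]{shelahbook}. His setting was a $\PC_{\aleph_0}$-representable AEC, categorical in $\aleph_0$, with few models in $\aleph_1$. Under $2^{\aleph_0} < 2^{\aleph_1}$ he obtained amalgamation in $\aleph_0$, but not stability in $\aleph_0$. He went on by replacing the ordering of the class with a smaller one \cite[I.5.29]{shelahbook}. Later, Jarden and Shelah \cite{jrsh} developed a theory of frames under a weakened stability axiom.

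The obstacle can be described in terms of descriptive set theory. Equality of syntactic types is a Borel equivalence relation, so there are countably many such types or perfectly many. Equality of orbital types is merely analytic, and Burgess's theorem \cite{burgess} allows a third case: exactly $\aleph_1$ types and no perfect set of them. Baldwin and Larson \cite{bl} adapted Keisler's method to the perfect case. In the third case, Baldwin, Larson, and Shelah \cite[3.18]{bls} showed that there are uncountably many models in $\aleph_1$, which is far from $2^{\aleph_1}$.

Shelah and Vasey \cite{shv} study the consequences of stability in $\aleph_0$. They take it as an assumption, and they note (with a reference to \cite[Question 3.15]{bls}) that no unstable class is known in Shelah's setting. We show that there is none.

\subsection{Main results}

\begin{thm}\label{main-thm}
Assume $2^{\aleph_0} < 2^{\aleph_1}$. Let $\K$ be a $\PC_{\aleph_0}$-representable AEC which is categorical in $\aleph_0$. If $1 \le \Ii(\K,\aleph_1) < 2^{\aleph_1}$, then $\K$ is stable in $\aleph_0$.
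\end{thm}

The conclusion concerns $\K$ with its original ordering. Some set-theoretic hypothesis is needed, since under Martin's axiom and $2^{\aleph_0} > \aleph_1$ there is an unstable $\PC_{\aleph_0}$ class categorical in $\aleph_0$ and $\aleph_1$ \cite[\S I.6]{shelahbook}. Together with \cite[4.2]{shv}, the theorem shows that stability and definability are the same property in this setting (Corollary \ref{equiv-cor}).

What is new in the proof is the treatment of Burgess's third case. It needs no cardinal arithmetic, and categoricity can be weakened. Call $\K$ \emph{small} if it has countably many orbital types of finite tuples over the empty set. This holds, for example, if $\K$ has countably many countable models. Call $\K$ \emph{almost stable} if there is no perfect set of orbital types over a countable model (see Definition \ref{thin-def}).

\begin{thm}\label{zfc-thm}
Let $\K$ be a small $\PC_{\aleph_0}$-representable AEC with amalgamation and joint embedding in $\aleph_0$. If $\K$ is almost stable but not stable in $\aleph_0$, then $\Ii(\K,\aleph_1) = 2^{\aleph_1}$.
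\end{thm}

Such classes exist, even categorical in $\aleph_0$ (Theorem \ref{example-thm}).

The proof of Theorem \ref{zfc-thm} has two parts. First we show that almost stable classes already behave like superstable ones. Each type over the countable homogeneous model has a finite base, and is isomorphic to its restriction to \emph{any} homogeneous submodel containing that base (Theorem \ref{base-thm}). Shelah and Vasey obtain such behavior from stability and the assumption that types are determined by their finite restrictions. We have neither. We use instead Baire category on the cuts of a chain indexed by the rationals, and then Silver's theorem.

The second part (Theorem \ref{many-thm}) works in an arbitrary cardinal $\lambda$. Given at most $\lambda$ isomorphism classes of types, we find a proper extension that omits all of their nonalgebraic members. Using such extensions, we code subsets of $\lambda^+$ modulo the club filter into models of size $\lambda^+$.

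\subsection{Notes}

Section \ref{prelim-sec} fixes notation and collects the descriptive set theory. Section \ref{base-sec} produces finite bases, and Section \ref{many-sec} proves Theorem \ref{zfc-thm}. Section \ref{perfect-sec} deals with perfectly many types and completes the proof of Theorem \ref{main-thm}. The method of that section is due to Keisler and to Baldwin and Larson, and we include the argument for completeness. Section \ref{example-sec} contains the example and a question.

The idea of counting types along the cuts of a dense chain of models comes from the proofs of symmetry in \cite[I.5.30]{shelahbook} and \cite[5.8]{shv}. Hypotheses stated at the start of a section are in force throughout that section.

\section{Preliminaries}\label{prelim-sec}

We assume the basic theory of AECs, as in \cite{baldwinbook}. \emph{Countable} models have cardinality exactly $\aleph_0$. We write $\tp(a/M;N)$ for the orbital (Galois) type of $a$ over $M$ in $N$, and $\oS(M)$ for the set of types of single elements over $M$. The class is \emph{stable in $\lambda$} if $|\oS(M)| \le \lambda$ for every $M \in \K_\lambda$.

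\begin{notation}
For a $\K$-embedding $h: M \to N$ and $q \in \oS(N)$, let $h^*q \in \oS(M)$ be the result of restricting $q$ to $h[M]$ and transporting it to $M$. Thus $(h g)^*q = g^*(h^*q)$. Two types $p$ and $q$ are \emph{isomorphic}, written $p \cong q$, if $h^*q = p$ for an isomorphism $h$ between their domains.
\end{notation}

We use two standard consequences of amalgamation in $\lambda$. A type over $M \in \K_\lambda$ extends to every $N \in \K_\lambda$ with $M \lea N$. An increasing $\omega$-sequence of types over a chain in $\K_\lambda$ has a common extension to the union (see \cite[Chapter 11]{baldwinbook}). That extension is not claimed to be unique.

For the rest of this section we assume:

\begin{hypothesis}\label{main-hyp}
$\K$ is a small $\PC_{\aleph_0}$-representable AEC with $\LS(\K) = \aleph_0$ and countable vocabulary. It has a countable model, and has amalgamation and joint embedding in $\aleph_0$.
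\end{hypothesis}

The only use of representability is that the relation $\lea$ on countable models is analytic. Note that the type of a finite tuple over $\emptyset$ is preserved by $\K$-embeddings.

\begin{defin}
A countable $N \in \K$ is \emph{homogeneous} if whenever $\ba \in N$ and $\ba', b' \in N' \in \K_{\aleph_0}$ satisfy $\tp(\ba/\emptyset;N) = \tp(\ba'/\emptyset;N')$, there is $b \in N$ with $\tp(\ba b/\emptyset;N) = \tp(\ba' b'/\emptyset;N')$. Let $\Hh$ be the class of homogeneous models.
\end{defin}

The next lemma is a variant of \cite[4.4, 4.6]{shv}.

\begin{lem}\label{homog-lem} \
\begin{enumerate}
\item Every countable model has an extension in $\Hh$.
\item If $N, N' \in \Hh$ and the finite tuples $\ba \in N$, $\ba' \in N'$ have the same type over $\emptyset$, then some isomorphism from $N$ onto $N'$ sends $\ba$ to $\ba'$. In particular, all members of $\Hh$ are isomorphic.
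\item $\Hh$ is closed under unions of countable chains.
\end{enumerate}
\end{lem}
\begin{proof}
By smallness, a countable model gives rise to countably many demands of the kind in the definition. By amalgamation, each can be met in a countable extension. Meeting all of them along a chain of length $\omega$ proves (1). For (2), use back and forth, with joint embedding for the empty tuple. Part (3) holds because types over $\emptyset$ are preserved by $\K$-embeddings.
\end{proof}

Fix $M \in \Hh$ with universe $\omega$. Since types extend, $\K$ is stable in $\aleph_0$ if and only if $\oS(M)$ is countable. Let $G$ be the Polish group $\operatorname{Aut}(M)$, and let $E$ be the set of $\K$-embeddings of $M$ into itself. Then $E$ is an analytic subset of $\baire$. For finite $c \subseteq M$, let $G_c$ and $E_c$ consist of the members of $G$ and $E$ that fix $c$ pointwise.

A pair $(f,a) \in E \times \omega$ \emph{codes} the type $f^*\tp(a/M;M)$. By Lemma \ref{homog-lem}, every member of $\oS(M)$ has a code. Two pairs $(f,a)$ and $(f',a')$ code the same type if and only if there are $h,h' \in E$ with $hf = h'f'$ and $h(a) = h'(a')$. Fix a continuous surjection $\pi: \baire \to E \times \omega$, and let $p_x$ be the type coded by $\pi(x)$. Then
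$$\{(g,x,y) : g \in E \text{ and } g^*p_x = p_y\}$$
is analytic. In particular, $p_x = p_y$ is an analytic equivalence relation on $\baire$.

\begin{defin}\label{thin-def}
$\K$ is \emph{almost stable} if there is no nonempty perfect $P \subseteq \baire$ such that the types $p_x$, for $x \in P$, are pairwise distinct.
\end{defin}

This is the almost Galois $\omega$-stability of \cite{bls}, stated for the model $M$. We use it through the next two lemmas. The classical theorems invoked in their proofs can be found in \cite{kechris}.

\begin{lem}\label{constant-lem}
Assume that $\K$ is almost stable. Let $Y$ be a nonempty Polish space, and let $A \subseteq Y \times \baire$ be an analytic set which projects onto $Y$. Then there is $q \in \oS(M)$ such that
$$\{y \in Y : p_x = q \text{ for some } x \text{ with } (y,x) \in A\}$$
is nonmeager.
\end{lem}
\begin{proof}
By the Jankov--von Neumann theorem, $A$ is uniformized by a Baire measurable function $s$. This function is continuous on a dense $G_\delta$ set $Y_0$. The relation $p_{s(y)} = p_{s(y')}$ is an analytic equivalence relation on $Y_0$. Suppose that all its classes are meager. Then it is meager by the Kuratowski--Ulam theorem, so Mycielski's theorem gives a Cantor set of pairwise inequivalent points. The image of this set under $s$ contradicts almost stability.
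\end{proof}

\begin{lem}\label{clique-lem}
Assume that $\K$ is almost stable. Let $R$ be an analytic binary relation on $\baire$ such that $R(x,y)$ implies $p_x \ne p_y$. Then there is no sequence $\seq{x_\alpha : \alpha < \omega_1}$ with $R(x_\beta,x_\alpha)$ for all $\beta < \alpha$.
\end{lem}
\begin{proof}
We use Burgess's reflection argument. Say that a binary relation has property $\Phi$ if the equivalence relation it generates is disjoint from $R$. This property is $\mathbf{\Pi}^1_1$ on $\mathbf{\Sigma}^1_1$. By the first reflection theorem \cite[35.10]{kechris}, every analytic relation with $\Phi$ is contained in a Borel relation with $\Phi$.

Hence there are Borel relations $B_n$ with $\Phi$ such that $B_0$ contains the relation $p_x = p_y$, and $B_{n+1}$ contains the equivalence relation generated by $B_n$. Their union $F$ is a Borel equivalence relation disjoint from $R$. A sequence as in the statement would give uncountably many $F$-classes. By Silver's theorem \cite{silver}, there would be a perfect set of pairwise $F$-inequivalent points. These points code distinct types, a contradiction.
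\end{proof}

We also need the undefinability of well-ordering. It is usually stated for projective classes of $\Ll_{\omega_1,\omega}$ \cite[Theorem 12]{kei71}, whose countable members form exactly the invariant analytic sets.

\begin{fact}\label{wo-fact}
An isomorphism-invariant analytic set of linear orders on $\omega$ that contains all well-orders of $\omega$ contains an order into which $\mathbb{Q}$ embeds.
\end{fact}

\section{Finite bases for orbital types}\label{base-sec}

\begin{hypothesis}
Hypothesis \ref{main-hyp} holds and $\K$ is almost stable.
\end{hypothesis}

\begin{defin}
Let $N \in \Hh$ and $q \in \oS(N)$. A finite $c \subseteq N$ is a \emph{base} for $q$ if every automorphism of $N$ fixing $c$ pointwise fixes $q$.
\end{defin}

\begin{lem}\label{open-lem}
Every $p \in \oS(M)$ has a base. Hence $p$ is isomorphic to only countably many members of $\oS(M)$.
\end{lem}
\begin{proof}
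Apply Lemma \ref{constant-lem} to $\{(g,x) \in G \times \baire : p_x = g^*p\}$. It shows that some coset of the stabilizer of $p$ is nonmeager. The stabilizer is an analytic subgroup of $G$, so it is open by Pettis's theorem. It therefore contains some $G_c$, and $G_c$ has countable index in $G$.
\end{proof}

A base controls the effect of automorphisms. We will show that it controls the effect of all $\K$-embeddings. Every member of $E_c$ is a pointwise limit of members of $G_c$, but this does not suffice, because orbital types need not be determined by their finite restrictions.

We start by building a dense chain along which given embeddings become automorphisms.

\begin{lem}\label{chain-lem}
Let $c \subseteq M$ be finite and let $D \subseteq E_c$ be countable. There are $\theta_s \in E_c$, for $s \in \mathbb{Q}$, such that, writing $N_s = \theta_s[M]$:
\begin{enumerate}
\item $N_s \lea N_t$ whenever $s < t$.
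\item For each $s \in \mathbb{Q}$ and $g \in D$ there is a sequence $\seq{\sigma_t : s < t \in \mathbb{Q}}$, increasing under inclusion, with $\sigma_t \in \operatorname{Aut}(N_t)$ and $\sigma_t \theta_s = \theta_s g$.
\end{enumerate}
\end{lem}
\begin{proof}
\underline{Claim}: Given $N \in \Hh$ and countably many $\K$-embeddings $h_k: N \to N$, there is $N' \in \Hh$ with $N \lea N'$ such that each $h_k$ extends to an automorphism of $N'$.

\underline{Proof of Claim}: By amalgamation, an isomorphism between two countable $\K$-substructures of a countable model $P$ extends to a $\K$-embedding of $P$ into an extension of $P$. That extension can be taken in $\Hh$. Build a chain of length $\omega$ in $\Hh$ above $N$, applying this at each step to the current extension of some $h_k$ or to its inverse. Treat each $k$ and each direction infinitely often, and take the union. $\dagger_{\text{Claim}}$

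For a countable linear order $I$, an \emph{$I$-system} consists of maps $e_{ij} \in E_c$ and $\tau_{igj} \in G$, for $i < j$ in $I$ and $g \in D$, such that for all $i < j < k$
$$e_{jk}e_{ij} = e_{ik}, \qquad \tau_{igj}e_{ij} = e_{ij}g, \qquad \tau_{igk}e_{jk} = e_{jk}\tau_{igj}.$$
The set of orders on $\omega$ that carry a system is analytic and invariant.

Every countable ordinal carries a system. To see this, build an increasing continuous chain $\seq{P_i}$ in $\Hh$ with $P_0 = M$, and choose isomorphisms $\varphi_i : M \to P_i$ fixing $c$, using Lemma \ref{homog-lem}(2). To pass from $P_i$ to $P_{i+1}$, apply the Claim to the maps $\varphi_i g \varphi_i^{-1}$, for $g \in D$, and to all the automorphisms of $P_i$ inherited from earlier stages. At limits, take unions of the automorphisms. Transporting everything to $M$ by the $\varphi_i$ gives a system.

Systems restrict to suborders, so by Fact \ref{wo-fact} there is a $\mathbb{Q}$-system. The direct limit of its maps $e_{st}$ is in $\Hh$. By Lemma \ref{homog-lem}(2), we may identify this limit with $M$ in such a way that the canonical maps $\theta_s$ fix $c$. For given $s$ and $g$, put $\sigma_t = \theta_t \tau_{sgt} \theta_t^{-1}$.
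\end{proof}

\begin{lem}\label{approx-lem}
Let $c$ be a base for $p \in \oS(M)$, and let $D \subseteq E_c$ be countable. There are $u \in \oS(M)$ and $w \in E_c$ such that $w^*u = p$ and $g^*u = u$ for all $g \in D$.
\end{lem}
\begin{proof}
Take $\theta_s$ and $N_s$ as in Lemma \ref{chain-lem}. For a real number $r$, let
$$N_{<r} = \bigcup \{N_s : s \in \mathbb{Q},\ s < r\}.$$
Then $c \subseteq N_{<r} \lea M$ and $N_{<r} \in \Hh$. Thus $N_{<r}$ is the range of some member of $E_c$. Consider the analytic set
$$A = \{(r,x) \in \mathbb{R} \times \baire : \text{some } h \in E_c \text{ has range } N_{<r} \text{ and satisfies } h^*p_x = p\}.$$
Since types extend, $A$ projects onto $\mathbb{R}$. By Lemma \ref{constant-lem}, one type serves for two different reals. That is, there are $q \in \oS(M)$, reals $r_1 < r_2$, and $h_1,h_2 \in E_c$ with
$$h_\ell[M] = N_{<r_\ell} \quad\text{and}\quad h_\ell^*q = p \qquad (\ell = 1,2).$$
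Choose a rational $s$ with $r_1 < s < r_2$, and put $u = \theta_s^*q$ and $w = \theta_s^{-1}h_1$. As $N_{<r_1} \lea N_s$, we have $w \in E_c$ and $w^*u = h_1^*q = p$.

Now let $g \in D$. Take the sequence $\seq{\sigma_t}$ for $s$ and $g$, and let $\sigma = \bigcup_{s<t<r_2}\sigma_t$. This is an automorphism of $N_{<r_2}$. It satisfies $\sigma\theta_s = \theta_s g$, so it fixes $c$. Hence $h_2^{-1}\sigma h_2 \in G_c$, and this automorphism fixes $p$ because $c$ is a base. It follows that $\sigma$ fixes $q' = q \rest N_{<r_2}$. Therefore
$$g^*u = (\theta_s g)^*q' = (\sigma\theta_s)^*q' = \theta_s^*q' = u. \qedhere$$
\end{proof}

If we could arrange that $w \in D$, we would have $u = p$. We cannot do so directly, since $w$ is produced after $D$ is chosen. Instead we repeat the construction $\omega_1$ times and apply Lemma \ref{clique-lem}.

\begin{thm}\label{base-thm}
If $c$ is a base for $p \in \oS(M)$, then $f^*p = p$ for every $f \in E_c$.
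\end{thm}
\begin{proof}
Suppose that $f \in E_c$ and $f^*p \ne p$. Let $R(x,y)$ hold if $f^*p_y = p_y$ and there is $w \in E_c$ such that
$$w^*p_x = p \quad\text{and}\quad w^*p_y = p_y.$$
This relation is analytic. If $R(x,y)$ and $p_x = p_y$, then $p = w^*p_x = w^*p_y = p_y$. This gives $f^*p = p$, contrary to our assumption. So $R(x,y)$ implies $p_x \ne p_y$.

By induction on $\alpha < \omega_1$, apply Lemma \ref{approx-lem} to the countable set
$$D_\alpha = \{f\} \cup \{w_\beta : \beta < \alpha\}$$
to obtain $u_\alpha$ and $w_\alpha$. Choose $x_\alpha$ with $p_{x_\alpha} = u_\alpha$. For $\beta < \alpha$, the map $w_\beta$ witnesses $R(x_\beta,x_\alpha)$. This contradicts Lemma \ref{clique-lem}.
\end{proof}

\begin{cor}\label{local-cor} \
\begin{enumerate}
\item Let $N_0 \lea N$ be in $\Hh$. If $q \in \oS(N)$ has a base contained in $N_0$, then $q \rest N_0 \cong q$.
\item Let $\delta < \omega_1$ be a limit ordinal, let $\seq{N_i : i \le \delta}$ be increasing continuous in $\Hh$, and let $q \in \oS(N_\delta)$. Then $q \rest N_i \cong q$ for all sufficiently large $i < \delta$.
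\end{enumerate}
\end{cor}
\begin{proof}
For (1), let $c \subseteq N_0$ be a base for $q$. By Lemma \ref{homog-lem}(2), there is an isomorphism $f: N \to N_0$ fixing $c$. Regard $f$ as a $\K$-embedding of $N \cong M$ into itself. Theorem \ref{base-thm} gives $f^*q = q$, that is, $f^*(q \rest N_0) = q$. For (2), use Lemma \ref{open-lem} to find a base for $q$. Being finite, it lies in some $N_i$, so (1) applies.
\end{proof}

\section{Building many models}\label{many-sec}

No definability is used in this section, and $\lambda$ may be uncountable.

\begin{hypothesis}\label{many-hyp} \
\begin{enumerate}
\item $\K$ is an AEC with amalgamation in $\lambda \ge \LS(\K)$.
\item $\Hh$ is the class of isomorphic copies of a fixed $M \in \K_\lambda$. Every model in $\K_\lambda$ has an extension in $\Hh$, and $\Hh$ is closed under unions of chains of length less than $\lambda^+$.
\item\label{orbit-clause} Each $p \in \oS(M)$ is isomorphic to at most $\lambda$ members of $\oS(M)$.
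\item\label{local-clause} If $\delta < \lambda^+$ is a limit ordinal, $\seq{N_i : i \le \delta}$ is increasing continuous in $\Hh$, and $q \in \oS(N_\delta)$, then $q \rest N_i \cong q$ for all sufficiently large $i < \delta$.
\item\label{unstable-clause} $|\oS(M)| > \lambda$.
\end{enumerate}
\end{hypothesis}

All types in this section are over members of $\Hh$. For each $r \in \oS(M)$, fix a $\K$-embedding $e_r : M \to M$ such that $r = e_r^*\tp(a/M;M)$ for some $a \in M$. So $e_r$ describes an extension of $M$ in which $r$ is realized.

\begin{defin}
A \emph{closed family} is a class $\Qq$ of types such that:
\begin{enumerate}
\item $\Qq$ is a union of at most $\lambda$ isomorphism classes.
\item $\Qq$ contains all algebraic types.
\item If $r,s \in \Qq \cap \oS(M)$, then $e_r^*s \in \Qq$.
\end{enumerate}
A type $p$ is \emph{minimal outside $\Qq$} if $p \notin \Qq$ and every extension of $p$ either belongs to $\Qq$ or is isomorphic to $p$.
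\end{defin}

By Hypothesis \ref{many-hyp}(\ref{orbit-clause}), a union of at most $\lambda$ isomorphism classes meets $\oS(M)$ in a set of size at most $\lambda$. Closing off in $\omega$ steps, we see that any such union is contained in a closed family. Being minimal outside $\Qq$ is invariant under isomorphism.

\begin{lem}\label{minimal-lem}
For every closed family $\Qq$ there is a type which is minimal outside $\Qq$.
\end{lem}
\begin{proof}
By Hypothesis \ref{many-hyp}(\ref{unstable-clause}), there is $q_0 \notin \Qq$. If the lemma fails, we can choose $q_{n+1} \notin \Qq$ extending $q_n$ with $q_{n+1} \not\cong q_n$, for each $n < \omega$. Let $q$ be a common extension of these types to the union of their domains. By Hypothesis \ref{many-hyp}(\ref{local-clause}), $q_n \cong q$ for all large $n$, a contradiction.
\end{proof}

\begin{lem}\label{omit-lem}
Let $\Qq$ be a closed family and let $p$ be minimal outside $\Qq$. There are $A \lea B$ in $\Hh$ such that:
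\begin{enumerate}
\item Some type over $A$ isomorphic to $p$ is realized in $B$.
\item $\tp(b/A;B) \notin \Qq$ for every $b \in B \setminus A$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $A_0 \lea B_0$ in $\Hh$ and $a \in B_0$ with $p = \tp(a/A_0;B_0)$. We try to build increasing continuous chains $\seq{A_i : i < \lambda^+}$ and $\seq{B_i : i < \lambda^+}$ in $\Hh$, with
$$A_i \lea B_i \quad\text{and}\quad \tp(a/A_i;B_i) \notin \Qq.$$
At limit stages this requirement is preserved, by Hypothesis \ref{many-hyp}(\ref{local-clause}).

Suppose that $A_i$ and $B_i$ are given. If (2) holds for this pair, we stop. Otherwise, pick $b_i \in B_i \setminus A_i$ whose type over $A_i$ is in $\Qq$. Pick an isomorphism $\varphi: M \to A_i$, and let $r = \varphi^*\tp(b_i/A_i;B_i)$. There are an extension $A'$ of $A_i$ and an isomorphism $\psi: M \to A'$ with $\psi e_r = \varphi$. By the choice of $e_r$, the type of $b_i$ over $A_i$ is realized in $A'$. Amalgamate $A'$ with $B_i$ over $A_i$ so as to identify such a realization with $b_i$. After renaming, we have $B_{i+1} \in \Hh$ extending both $B_i$ and $A_{i+1} := A'$, and $b_i \in A_{i+1}$.

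Let $s = \psi^*\tp(a/A_{i+1};B_{i+1})$. Then $e_r^*s = \varphi^*\tp(a/A_i;B_i) \notin \Qq$. Since $r \in \Qq$ and $\Qq$ is closed, $s \notin \Qq$. So the requirement holds at $i+1$.

The construction must stop. If it does not, then for each limit $\delta < \lambda^+$ we have $b_\delta \in B_i$ for some $i < \delta$. By Fodor's lemma, there are $\delta < \delta'$ with $b_\delta = b_{\delta'}$. But $b_\delta \in A_{\delta+1} \subseteq A_{\delta'}$, while $b_{\delta'} \notin A_{\delta'}$.

Let $(A,B)$ be the pair at which we stop. The type of $a$ over $A$ extends $p$ and is not in $\Qq$. By minimality, it is isomorphic to $p$.
\end{proof}

\begin{thm}\label{many-thm}
$\Ii(\K,\lambda^+) = 2^{\lambda^+}$.
\end{thm}
\begin{proof}
By induction on $\alpha < \lambda^+$, choose:
\begin{itemize}
\item a closed family $\Qq_\alpha$ which includes $\Qq_\beta$ and contains $q_\beta$, for all $\beta < \alpha$;
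\item a type $q_\alpha$ minimal outside $\Qq_\alpha$;
\item a pair $A_\alpha \lea B_\alpha$ given by Lemma \ref{omit-lem} for $\Qq_\alpha$ and $q_\alpha$.
\end{itemize}
Each $q_\alpha$ is nonalgebraic, so $A_\alpha \ne B_\alpha$.

Let $S \subseteq \lambda^+$. Since all members of $\Hh$ are isomorphic, we can build an increasing continuous chain $\seq{N^S_\gamma : \gamma < \lambda^+}$ in $\Hh$ with
$$(N^S_\gamma,N^S_{\gamma+1}) \cong
\begin{cases}
(A_\gamma,B_\gamma) & \text{if } \gamma \in S,\\
(A_{\gamma+1},B_{\gamma+1}) & \text{if } \gamma \notin S.
\end{cases}$$
Its union $N^S$ is in $\K_{\lambda^+}$.

\underline{Claim}: $\delta \in S$ if and only if $N^S$ realizes a type over $N^S_\delta$ isomorphic to $q_\delta$.

\underline{Proof of Claim}: If $\delta \in S$, such a type is realized in $N^S_{\delta+1}$. Now let $\delta \notin S$, and suppose that $a \in N^S$ realizes such a type. Then $a \in N^S_{\gamma+1} \setminus N^S_\gamma$ for some $\gamma \ge \delta$. By minimality of $q_\delta$, the type of $a$ over $N^S_\gamma$ is in $\Qq_\delta$ or is isomorphic to $q_\delta$. In either case it is in $\Qq_{\delta+1}$. On the other hand, $(N^S_\gamma,N^S_{\gamma+1}) \cong (A_\alpha,B_\alpha)$ for some $\alpha \ge \delta+1$. For $\gamma = \delta$ this is because $\delta \notin S$, and for $\gamma > \delta$ it is because $\alpha \ge \gamma$. As $\Qq_{\delta+1} \subseteq \Qq_\alpha$, this contradicts the choice of $(A_\alpha,B_\alpha)$. $\dagger_{\text{Claim}}$

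An isomorphism from $N^S$ onto $N^T$ maps $N^S_\delta$ onto $N^T_\delta$ for a club of $\delta$. By the Claim, $S$ and $T$ then agree on a club. There are $2^{\lambda^+}$ subsets of $\lambda^+$ that are pairwise distinct modulo the club filter, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zfc-thm}]
We check Hypothesis \ref{many-hyp} for $\lambda = \aleph_0$ and the class of homogeneous models. Clause (1) is assumed, and clause (2) is Lemma \ref{homog-lem}. Clause (3) is Lemma \ref{open-lem}, and clause (4) is Corollary \ref{local-cor}(2). Clause (5) holds because $\K$ is unstable. Now apply Theorem \ref{many-thm}.
\end{proof}

\section{Perfectly many types}\label{perfect-sec}

We return to the notation of Section \ref{prelim-sec}. The next lemma is a form of Keisler's theorem. Its proof by iterated generic ultrapowers follows Baldwin and Larson \cite{bl}.

\begin{lem}\label{perfect-lem}
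Assume Hypothesis \ref{main-hyp}. If $\K$ is not almost stable, then there are $2^{\aleph_1}$ extensions of $M$ in $\K_{\aleph_1}$ which are pairwise nonisomorphic over $M$.
\end{lem}
\begin{proof}
Let $P \subseteq \baire$ be a perfect set coding distinct types, and choose distinct $x_\alpha \in P$ for $\alpha < \omega_1$. By amalgamation, build an increasing continuous chain $\seq{N_\alpha : \alpha < \omega_1}$ in $\Hh$ such that $N_0 = M$ and $p_{x_\alpha}$ is realized in $N_{\alpha+1}$. Let $N$ be its union. Fix isomorphisms $h_\alpha: M \to N_\alpha$, with $h_0$ the identity. Fix also a real $z$ coding $M$, $P$, $\pi$, and an analytic definition of $E$.

Let $\mathfrak{A}$ be a countable elementary submodel of $(H(\chi),\in)$ containing all these objects, where $\chi$ is a large regular cardinal. We consider elementary extensions $\mathfrak{B}$ of $\mathfrak{A}$ whose natural numbers are standard, and we identify their reals with actual reals. A $\Sigma^1_1$ statement true in such a model is true.

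\underline{Claim}: Let $\mathfrak{B}$ be a countable such model, and let $Y$ be a countable set of reals disjoint from $\mathfrak{B}$. There is a countable elementary extension $\mathfrak{B}'$ of $\mathfrak{B}$, with standard natural numbers and disjoint from $Y$, in which the interpretation of $\seq{x_\alpha : \alpha < \omega_1}$ has a term that is not in $\mathfrak{B}$.

\underline{Proof of Claim}: Let $U$ be generic over $\mathfrak{B}$ for the stationary subsets of $\omega_1$ in the sense of $\mathfrak{B}$, ordered by inclusion. Let $\mathfrak{B}'$ be the ultrapower by $U$, formed with the functions in $\mathfrak{B}$. By genericity, each function from $\omega_1$ to $\omega$ in $\mathfrak{B}$ is constant on a member of $U$, so no natural numbers are added. The function $\alpha \mapsto x_\alpha$ is injective. It therefore represents a term of the sequence which is not in $\mathfrak{B}$.

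It remains to avoid $Y$. Let $y \in Y$, and let $F \in \mathfrak{B}$ be a function from $\omega_1$ to $\baire$. Consider the stationary sets $S$ for which there is $n$ with $F(\alpha)(n) \ne y(n)$ for all $\alpha \in S$. These sets are dense. Otherwise there is a stationary $S$ such that, for every $n$, the number $y(n)$ is the unique $k$ for which $\{\alpha \in S : F(\alpha)(n) \ne k\}$ is nonstationary in $\mathfrak{B}$. This would put $y$ in $\mathfrak{B}$. So we can choose $U$ to meet these countably many further dense sets. $\dagger_{\text{Claim}}$

We build models $\mathfrak{B}_\eta$ and countable sets $Y_\eta$ disjoint from $\mathfrak{B}_\eta$, for $\eta \in 2^{<\omega_1}$. Start with $\mathfrak{A}$ and $\emptyset$, and take unions at limits. Given $\mathfrak{B}_\eta$ and $Y_\eta$, apply the Claim to get $\mathfrak{B}_{\eta 0}$ and a new term $y_\eta$, and put $Y_{\eta 0} = Y_\eta$. Then put $Y_{\eta 1} = Y_\eta \cup \{y_\eta\}$, and apply the Claim to $\mathfrak{B}_\eta$ and $Y_{\eta 1}$ to get $\mathfrak{B}_{\eta 1}$. As $P$ is closed, each new term belongs to $P$.

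For $\nu \in 2^{\omega_1}$, let $\mathfrak{B}_\nu$ be the union along $\nu$, and let $N^\nu$ be the interpretation of $N$ in $\mathfrak{B}_\nu$. Whenever $\alpha < \beta$ are countable ordinals of $\mathfrak{B}_\nu$, that model satisfies $h_\beta^{-1}h_\alpha \in E$, so this is really true. The ranges of the $h_\alpha$ thus form a $\lea$-chain, indexed by a linear order, with union $N^\nu$. Hence $N^\nu \in \K$ and $M \lea N^\nu$. Moreover, the type of $h_\beta(k)$ over $M$ is coded by $(h_\beta^{-1}h_0,k)$, which is in $\mathfrak{B}_\nu$. We make two observations.
\begin{enumerate}
\item If $y$ is a term of $\seq{x_\alpha : \alpha < \omega_1}$ as interpreted in $\mathfrak{B}_\nu$, then $N^\nu$ realizes $p_y$. Indeed, $\mathfrak{B}_\nu$ satisfies that one of the above codes is equivalent to $\pi(y)$, and this is a $\Sigma^1_1$ statement.
\item If $y \in P$ and $N^\nu$ realizes $p_y$, then $y \in \mathfrak{B}_\nu$. Indeed, $p_y$ has a code $d \in \mathfrak{B}_\nu$, and $y$ is the only member of $P$ coding the same type as $d$. So $\{y\}$ is $\Sigma^1_1(z,d)$, and $y$ is hyperarithmetic in $(z,d)$. Every $\omega$-model of this fragment of set theory contains all reals hyperarithmetic in its own reals.
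\end{enumerate}
By (1), $N^\nu$ realizes uncountably many types, so it has cardinality $\aleph_1$. If $\nu$ extends $\eta 0$ and $\nu'$ extends $\eta 1$, then $p_{y_\eta}$ is realized in $N^\nu$ by (1), and is omitted in $N^{\nu'}$ by (2). So these models are not isomorphic over $M$.
\end{proof}

\begin{thm}\label{small-thm}
Assume $2^{\aleph_0} < 2^{\aleph_1}$. Let $\K$ be a small $\PC_{\aleph_0}$-representable AEC with amalgamation and joint embedding in $\aleph_0$. If $\Ii(\K,\aleph_1) < 2^{\aleph_1}$, then $\K$ is stable in $\aleph_0$.
\end{thm}
\begin{proof}
A model of size $\aleph_1$ admits at most $2^{\aleph_0}$ embeddings of $M$. So the number of extensions of $M$ in $\K_{\aleph_1}$, up to isomorphism over $M$, is at most $2^{\aleph_0} \cdot \Ii(\K,\aleph_1) < 2^{\aleph_1}$. By Lemma \ref{perfect-lem}, $\K$ is almost stable. By Theorem \ref{zfc-thm}, it is stable.
\end{proof}

To deduce the main theorem we use Shelah's amalgamation theorem.

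\begin{fact}[I.3.8 in \cite{shelahbook}]\label{ap-fact}
Assume $2^{\aleph_0} < 2^{\aleph_1}$. If $\K$ is an AEC with $\LS(\K) = \aleph_0$ which is categorical in $\aleph_0$ and has $1 \le \Ii(\K,\aleph_1) < 2^{\aleph_1}$, then $\K$ has amalgamation in $\aleph_0$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Amalgamation holds by Fact \ref{ap-fact}, and joint embedding by categoricity. All types of finite tuples over $\emptyset$ are realized in the unique countable model, so $\K$ is small. Apply Theorem \ref{small-thm}.
\end{proof}

\begin{cor}\label{equiv-cor}
Assume $2^{\aleph_0} < 2^{\aleph_1}$. Let $\K$ be an AEC with $\LS(\K) = \aleph_0$ and countable vocabulary, categorical in $\aleph_0$, with $1 \le \Ii(\K,\aleph_1) < 2^{\aleph_1}$. Then $\K$ is stable in $\aleph_0$ if and only if it is $\PC_{\aleph_0}$-representable.
\end{cor}
\begin{proof}
One direction is Theorem \ref{main-thm}. For the other, $\K$ has amalgamation in $\aleph_0$ by Fact \ref{ap-fact}. By \cite[4.2]{shv}, an AEC with countably many countable models that has amalgamation and is stable in $\aleph_0$ is $\PC_{\aleph_0}$-representable.
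\end{proof}

\section{An almost stable class}\label{example-sec}

One might hope that categoricity in $\aleph_0$ already excludes Burgess's third case, whatever the number of models in $\aleph_1$. We show that it does not. The example hides linear orders in a matrix of bits that is defined only up to finite changes in each row and each column. Torsors of this kind go back to Hart and Shelah \cite{hs}. We take the row and column device from \cite{openai}, where it serves a different purpose.

\begin{thm}\label{example-thm}
There is a $\PC_{\aleph_0}$-representable AEC which is categorical in $\aleph_0$, has amalgamation in $\aleph_0$, and is almost stable but not stable in $\aleph_0$.
\end{thm}
\begin{proof}
Let $\mathcal{L}$ be the class of countably infinite linear orders with a transitive automorphism group. It is analytic. By \cite{morel}, its members are the infinite orders of the form $\mathbb{Z}^\alpha$ or $\mathbb{Z}^\alpha \cdot \mathbb{Q}$ with $\alpha < \omega_1$, so it has $\aleph_1$ isomorphism types. It has no perfect set of pairwise nonisomorphic members, since by absoluteness such a set would persist to a forcing extension where the continuum hypothesis fails.

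A \emph{grid} is a countable many-sorted structure consisting of:
\begin{itemize}
\item a set $C$ with an equivalence relation that has infinitely many classes, all infinite, and the set $Y$ of ordered pairs of equivalent elements;
\item the group $V = [Y]^{<\omega}$ under symmetric difference, with its membership relation;
\item for each $n < \omega$, a set $Z_n$ on which $V$ acts regularly;
\item for each $y \in Y$, a set $W_y$ on which $[\omega]^{<\omega}$ acts regularly, the action of each group element being named;
\item bits $e(z,w) \in \mathbb{Z}/2\mathbb{Z}$, for $z \in Z_n$ and $w \in W_y$, satisfying
$$e(z+v,w+u) = e(z,w) + \mathbf{1}_v(y) + \mathbf{1}_u(n).$$
\end{itemize}
Once origins $z_n \in Z_n$ and $w_y \in W_y$ are chosen, a grid is described by the matrix $(e(z_n,w_y))_{n,y}$, and every matrix occurs. Enumerate $Y = \{y_k : k < \omega\}$. By moving each $z_n$ we can make the entries $(n,y_k)$ with $k \le n$ zero. By moving each $w_{y_k}$ we can do the same for the entries with $n < k$. So all grids are isomorphic.

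For grids $A \subseteq B$, put $A \lea B$ if the following two conditions hold.
\begin{enumerate}
\item The equivalence classes of $A$ and the elements of $V^A$ acquire no new members in $B$.
\item Let $z_n \in Z_n^A$ for $n < \omega$, and let $K$ be an equivalence class of $B$ not in $A$. For each $y \in K^2$ and $w \in W_y$, the sequence $\seq{e(z_n,w) : n < \omega}$ is eventually constant. The pairs $y$ with limit $1$ form an order on $K$ that belongs to $\mathcal{L}$.
\end{enumerate}
The limits in (2) do not depend on $w$. They do not depend on the $z_n$ either, because elements of $V^A$ are subsets of $Y^A$. So they can be computed with origins from any smaller grid. Transitivity, coherence, closure under countable chains, and smoothness follow from this. Let $\K$ be the AEC generated by the grids \cite[II.1.23]{shelahbook}. Its ordering on countable models is analytic, so it is $\PC_{\aleph_0}$-representable \cite[3.3]{bl}.

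Fix $A$ and origins $z_n \in A$. Given an extension $B$, choose each new $w_y$ so that its column is constant. This shows that $B$ is determined over $A$ by the family of orders on its new classes. Every countable family of members of $\mathcal{L}$ occurs, and subfamilies give $\K$-substructures. Taking disjoint unions of families proves amalgamation.

The order on a new class is preserved by $\K$-embeddings over $A$. So elements of classes with nonisomorphic orders have different types over $A$, and $\K$ is unstable.

Finally, each element of $B$ lies in the extension of $A$ determined by finitely many new classes. Once the isomorphism types of the orders on those classes are fixed, only countably many types over $A$ remain possible. These finitely many orders can be read off from a code for the element in a Borel way. Suppose that there were a perfect set of distinct types. Apply the category argument of Lemma \ref{constant-lem} to isomorphism on $\mathcal{L}$. It gives a nonmeager subset on which the number of these orders and their isomorphism types are constant. This subset would code only countably many types, a contradiction.
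\end{proof}

Smallness was used to obtain a single homogeneous model over which all types can be compared. We do not know whether it is needed.

\begin{question}
Do Theorems \ref{zfc-thm} and \ref{small-thm} hold for classes with uncountably many types over the empty set? Here almost stability is to be required over every countable model.
\end{question}

\end{document}
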